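\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,braket,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\Hc}{\calh_{code}}
\newcommand{\Hp}{\calh_{phys}}
\newcommand{\Mc}{M_{code}}
\newcommand{\Mp}{M_{phys}}
\newcommand{\Sc}{\cals_{code}}
\newcommand{\Sp}{\cals_{phys}}
\newcommand{\Ec}{E^{code}}
\newcommand{\Ep}{E^{phys}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Rigidity and Range of Validity\\ of Holographic Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

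\begin{document}
\maketitle

\begin{abstract}
Kang and Kolchmeyer proved, under cyclicity assumptions, that complementary entanglement wedge reconstruction is equivalent to exact equality of bulk and boundary relative entropies. We prove a quantitative version for every isometry and every pair of von Neumann algebras. Among mixed code states with bulk relative entropy at most $L$, the largest deficit of the boundary relative entropy lies between $\eps_0L$ and $\eps_0(L+2)$. Here $\eps_0$ is the probability of missing a bulk projection in a boundary test that gives no false alarms. Hence a uniformly bounded error, which has served as the hypothesis of approximate reconstruction theorems, forces reconstruction to be exact. The same argument gives a formula for the relative entropy expansion coefficient of an arbitrary quantum channel. For inexact codes we prove dimension-independent bounds in both directions. At large $N$ they show that the two relative entropies agree on pairs $\rho\le e^{\lambda N}\sigma$ up to the same exponent $\lambda$ at which reconstruction is possible with false alarm probability $e^{-\lambda N}$.
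\end{abstract}

\tableofcontents

\section{Introduction}

Relative entropy measures how well the observables of a region distinguish two states, and it remains well defined in the continuum. Jafferis, Lewkowycz, Maldacena and Suh (JLMS) argued that in AdS/CFT the relative entropy of a boundary subregion agrees with that of its entanglement wedge, up to corrections that vanish with Newton's constant \cite{JLMS}. For finite-dimensional codes, exact agreement is equivalent to entanglement wedge reconstruction \cite{DHW,Harlow}.

Kang and Kolchmeyer extended this equivalence to von Neumann algebras \cite[Theorem 1.1]{KK}. They consider an isometry $u:\Hc\to\Hp$, a bulk algebra $\Mc$ and a boundary algebra $\Mp$. They assume that the cyclic and separating vectors for $\Mc$ are dense and that $u$ sends them to cyclic and separating vectors for $\Mp$. They then show that $\Mc$ and its commutant can both be reconstructed if and only if, on both sides of the cut, the bulk and boundary relative entropies of vector states are equal. The exact theory has since been described by conditional expectations \cite{Faulkner} and by Connes cocycles \cite{CK}, and \cite{CK} notes that one cyclic and separating vector implies the density assumption.

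At finite Newton's constant one does not expect exact equality. Cotler et al.\ \cite{Cotler} assumed instead that the two relative entropies differ by at most a constant for all pairs of code states, and deduced approximate reconstruction in finite dimensions. Gesteau and Kang \cite{GK} obtained an infinite-dimensional result from a related uniform bound, when the commutant of the reconstructed algebra is a product of type I factors. Faulkner and Li \cite{FL} treated limits of codes with hyperfinite bulk algebras, with convergence state by state. On the other hand, Kudler-Flam and Rath \cite{KFR} found that the JLMS formula can receive large corrections even when reconstruction works well. Dong, Marolf and Rath \cite{DMR} avoid such corrections by restricting to a stable class of states, for which they derive the JLMS relation from an approximate generalized entropy formula.

In this paper we determine, for an arbitrary code, how the error in the JLMS formula is related to the error in reconstruction. A \emph{code} will mean any triple $(u,\Mc,\Mp)$, where $u:\Hc\to\Hp$ is an isometry and $\Mc$, $\Mp$ are von Neumann algebras on the two Hilbert spaces. Its \emph{complement} is $(u,\Mc',\Mp')$. A \emph{code state} is a density operator $\rho$ on $\Hc$, and we write $\rho(x)=\Tr(\rho x)$. We denote by $\Sc(\rho|\sigma)$ the Araki relative entropy of $\rho$ and $\sigma$ on $\Mc$, and by $\Sp(\rho|\sigma)$ that of $u\rho u^\dagger$ and $u\sigma u^\dagger$ on $\Mp$. An \emph{effect} is an operator $A$ with $0\le A\le1$, and $p^\perp=1-p$.

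\begin{defn}\label{def:miss}
Let $0\le\eta\le1$. The \emph{miss probability} $\eps(\eta)$ of a code is the smallest $\eps\ge0$ with the following property. For every projection $p\in\Mc$ there is an effect $A\in\Mp$ such that
\begin{equation}\label{eq:test}
p\,u^\dagger(1-A)u\,p\le\eps\,p,\qquad p^\perp u^\dagger Au\,p^\perp\le\eta\,p^\perp .
\end{equation}
\end{defn}

Thus $A$ is a boundary test for the bulk question $p$. When the true answer is yes, the test misses it with probability at most $\eps$. When the true answer is no, it gives a false alarm with probability at most $\eta$. Our main result says that the miss probability at $\eta=0$ is the rate at which the boundary can lose relative entropy.

\begin{thm}\label{thm:main}
Let $(u,\Mc,\Mp)$ be any code and put $\eps_0=\eps(0)$. For $L>0$ define the \emph{deficit}
\[
D(L)=\sup\big\{\Sc(\rho|\sigma)-\Sp(\rho|\sigma)\ :\ \Sc(\rho|\sigma)\le L\big\}.
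\]
\begin{enumerate}
\item For every $L>0$,
\begin{equation}\label{eq:main}
\eps_0L\le D(L)\le\eps_0(L+2).
\end{equation}
\item Suppose that $u^\dagger\Mp u\subset\Mc$. Then $D(L)=\eps_0L$ for every $L>0$. Moreover, for $0\le\kappa\le1$ the following are equivalent:
\begin{itemize}
\item[(a)] $\kappa\le1-\eps_0$;
\item[(b)] $\Sp(\rho|\sigma)\ge\kappa\,\Sc(\rho|\sigma)$ for all code states $\rho,\sigma$;
\item[(c)] for every effect $a\in\Mc$ there is an effect $A\in\Mp$ with $u^\dagger Au=\kappa a$.
\end{itemize}
\end{enumerate}
\end{thm}

We use the convention $0\cdot\infty=0$. Part 2 covers every quantum channel, by Stinespring's theorem. It evaluates the expansion coefficient studied by Belzig, Gao, Smith and Wu \cite{BGSW}, who proved that it vanishes for non-unitary channels that do not increase the dimension (see Section \ref{sec:finite}). Part 1 implies that the deficit is either zero or grows linearly, which gives the following rigidity theorem.

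\begin{thm}\label{thm:rigid}
For any code the following statements are equivalent.
\begin{description}
\item[1. Bulk reconstruction.] For every $\calo\in\Mc$ there is $\tilde\calo\in\Mp$ with $\tilde\calo u=u\calo$ and $\tilde\calo^\dagger u=u\calo^\dagger$.
\item[2. No deficit.] $\Sp(\rho|\sigma)\ge\Sc(\rho|\sigma)$ for all code states $\rho,\sigma$.
\item[3. Sublinear deficit.] $D(L)/L\to0$ as $L\to\infty$. This holds, in particular, if $\Sp\ge\Sc-C$ for some constant $C<\infty$ on all pairs with $\Sc<\infty$.
\end{description}
If they hold for a code and for its complement, then the bulk and boundary relative entropies are equal, on both sides, for all code states.
\end{thm}

\begin{rem}
Theorem \ref{thm:rigid} uses no cyclic or separating vector, and it replaces the equality in \cite{KK} by an inequality with an arbitrary constant. It does use mixed code states, and Section \ref{sec:pure} shows that statement 3 would be insufficient without them. Corollary \ref{cor:vector} is a version for vector states that contains the theorem of \cite{KK}.
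\end{rem}

By Theorem \ref{thm:rigid}, an inexact code cannot satisfy the JLMS formula uniformly, so the class of pairs must be restricted. We call a pair \emph{$\Lambda$-bounded} if $\rho\le e^\Lambda\sigma$, and we set
\[
\Gamma(\Lambda)=\sup\big\{\Sc(\rho|\sigma)-\Sp(\rho|\sigma)\ :\ \rho\le e^\Lambda\sigma\big\}.
\]
To control the difference in both directions we attach a reference system $R=\ell^2(\mathbb N)$ to either side. This gives the two codes
\begin{equation}\label{eq:ref}
\big(u\otimes1,\ \Mc\otimes\calb(R),\ \Mp\otimes\calb(R)\big),\qquad
\big(u\otimes1,\ \Mc'\otimes\calb(R),\ \Mp'\otimes\calb(R)\big),
\end{equation}
where $\otimes$ is the von Neumann tensor product. Let $\hat\eps(\eta)$ be the larger of their miss probabilities. Let $\hat\Gamma(\Lambda)$ be the supremum of $|\Sc-\Sp|$ over both codes and all $\Lambda$-bounded pairs on $\Hc\otimes R$.

\begin{thm}\label{thm:approx}
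For any code, any $\Lambda>0$ and any $0<\eta\le1$,
\begin{align}
\eps(\eta)\Big(\Lambda-\log\frac1\eta-1\Big)&\le\Gamma(\Lambda)\le\eps(\eta)\,(\Lambda+1)+10\sqrt{\eta e^\Lambda},\label{eq:one}\\
\hat\eps(\eta)\Big(\Lambda-\log\frac1\eta-1\Big)&\le\hat\Gamma(\Lambda)\le6\sqrt{\hat\eps(\eta)}\,(\Lambda+1)+14\sqrt{\eta e^\Lambda}.\label{eq:two}
\end{align}
\end{thm}

In AdS/CFT, inequality \eqref{eq:two} says that approximate complementary reconstruction and approximate equality of relative entropies imply each other. The constants do not depend on the dimension or type of the algebras. Both bounds change character at $\Lambda\approx\log(1/\eta)$, so the false alarm probability fixes the range of validity of the JLMS formula. Corollary \ref{cor:largeN} makes this a sharp statement at large $N$.

Our main tool is Frenkel's integral formula for relative entropy \cite{Frenkel}, which is now known for all von Neumann algebras \cite{KSLC,CFLS}. It was applied earlier to recoverability by Jen\v{c}ov\'a \cite{Jencova} and to contraction coefficients by Hirche and Tomamichel \cite{HT}. The idea of probing a code with nearly singular states appears in \cite{KFR,BGSW}. The proof of Theorem \ref{thm:main} runs as follows.
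\begin{itemize}
\item If some projection has no good boundary test, a separation argument gives two states that are orthogonal in the bulk but hard to distinguish on the boundary.
\item For suitable mixtures of these states, the integral formula shows that a fixed fraction of the bulk relative entropy is lost.
\item Conversely, the integral formula writes the bulk relative entropy in terms of optimal bulk projections. We replace each of them by its boundary test. The absence of false alarms keeps the error under control throughout the range of integration.
\end{itemize}
Theorem \ref{thm:approx} needs two more steps.
\begin{itemize}
\item We show that false alarms are harmless as long as the integration variable is much smaller than $1/\eta$.
\item To bound the boundary relative entropy from above, we purify the Jordan decomposition of $\rho-\gamma\sigma$. This produces two projections in the commutant, which we reconstruct on the complementary region.
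\end{itemize}

Section \ref{sec:tests} collects the properties of boundary tests, and Section \ref{sec:review} reviews the integral formula. Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:rigid}, and Section \ref{sec:approx} proves Theorem \ref{thm:approx}. Section \ref{sec:discussion} discusses consequences and examples.

\section{Effects and Boundary Tests}\label{sec:tests}

We use the following standard facts about a von Neumann algebra $M$ on $\calh$ \cite{Takesaki}.
\begin{itemize}
\item The effects of $M$ form a weak$^*$ compact convex set. In particular, the minimum in Definition \ref{def:miss} is attained.
\item A self-adjoint normal functional $Y$ has a Jordan decomposition $Y=Y_+-Y_-$. If $p$ is the support of $Y_+$, then $Y_-(p)=0$, and the maximum of $Y$ over effects is $Y(p)=Y_+(1)$.
\item Every positive normal functional has the form $a\mapsto\braket{\Xi|a\otimes1|\Xi}$ with $\Xi\in\calh\otimes R$.
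\end{itemize}

The first lemma shows that tests for projections reconstruct all operators.

\begin{lem}\label{lem:operators}
If $p$ and $A$ satisfy \eqref{eq:test}, then for every $\zeta\in\Hc$,
\begin{equation}\label{eq:vector}
\|(Au-up)\zeta\|\le\sqrt\eps\,\|p\zeta\|+\sqrt\eta\,\|\zeta\|.
\end{equation}
For every $\calo\in\Mc$ there is $\tilde\calo\in\Mp$ such that $\|\tilde\calo u-u\calo\|$ and $\|\tilde\calo^\dagger u-u\calo^\dagger\|$ are at most $4(\sqrt{\eps(\eta)}+\sqrt\eta)\|\calo\|$. Statement 1 of Theorem \ref{thm:rigid} holds if and only if $\eps(0)=0$.
\end{lem}

\begin{proof}
Inequality \eqref{eq:vector} follows from $Au-up=-(1-A)up+Aup^\perp$, together with $(1-A)^2\le1-A$ and $A^2\le A$.

Put $\delta=\sqrt{\eps(\eta)}+\sqrt\eta$. By binary expansion, an effect $a\in\Mc$ can be written as $\sum_{n\ge1}2^{-n}p_n$ with projections $p_n\in\Mc$. If $A_n$ is a test for $p_n$, then $A=\sum_n2^{-n}A_n$ satisfies $\|Au-ua\|\le\delta$. Hence a self-adjoint contraction $2a-1$ has the self-adjoint reconstruction $2A-1$, with error at most $2\delta$. Taking real and imaginary parts gives the second claim. In particular, $\eps(0)=0$ implies statement 1.

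Conversely, assume statement 1 and let $p\in\Mc$ be a projection. Then $H=(\tilde p+\tilde p^\dagger)/2$ satisfies $Hu=up$, so $f(H)u=uf(p)$ for every continuous $f$. Taking $f(x)=\max(0,\min(x,1))$ gives an effect $A$ with $Au=up$.
\end{proof}

The next lemma interprets the hypothesis of Theorem \ref{thm:main}(2). It is a form of the known duality between private and correctable algebras \cite{CKLT}; one direction is \cite[Lemma 4.2]{KK}.

\begin{lem}\label{lem:duality}
The complementary code satisfies statement 1 of Theorem \ref{thm:rigid} if and only if $u^\dagger\Mp u\subset\Mc$.
\end{lem}

\begin{proof}
Let $A\in\Mp$. If $\calo'\in\Mc'$ has a reconstruction $\tilde\calo'\in\Mp'$, then
\[
u^\dagger Au\,\calo'=u^\dagger A\tilde\calo'u=u^\dagger\tilde\calo'Au=\calo'\,u^\dagger Au .
\]
So reconstruction of $\Mc'$ gives $u^\dagger Au\in\Mc''=\Mc$.

Conversely, let $p'\in\Mc'$ be a projection, and let $P'\in\Mp'$ project onto the closed span of $\Mp up'\Hc$. If $u^\dagger\Mp u$ commutes with $p'$, this span is orthogonal to $u(1-p')\Hc$. Hence $P'u=up'$, and Lemma \ref{lem:operators} applies to the complement.
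\end{proof}

When no good test exists, a single pair of states is responsible.

\begin{lem}\label{lem:hard}
Let $0\le\theta<\eps(\eta)$. There are a projection $p\in\Mc$, code states $\rho=p\rho p$ and $\sigma=p^\perp\sigma p^\perp$, and a number $\mu\ge1$ with $\mu\eta\le1$, such that
\begin{equation}\label{eq:hard}
\max_{A}\,(\rho-\mu\sigma)(u^\dagger Au)<1-\theta ,
\end{equation}
where $A$ runs over the effects of $\Mp$.
\end{lem}

\begin{proof}
Choose $p$ for which \eqref{eq:test} has no solution with $\eps=\theta$. In the self-adjoint part of $\calb(p\Hc)\oplus\calb(p^\perp\Hc)$ consider the convex sets
\[
\big\{(pu^\dagger Aup,\ p^\perp u^\dagger Aup^\perp): A\text{ an effect of }\Mp\big\},\qquad
\big\{(X,Y): X\ge(1-\theta)p,\ Y\le\eta p^\perp\big\}.
\]
They are disjoint. The first is weak$^*$ compact and the second is weak$^*$ closed. By the Hahn--Banach theorem, there are self-adjoint trace-class operators $\alpha$ on $p\Hc$ and $\beta$ on $p^\perp\Hc$ such that the maximum of $\Tr\alpha X-\Tr\beta Y$ on the first set is strictly below its infimum on the second. That infimum is therefore finite, which forces $\alpha,\beta\ge0$. We obtain
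\[
\max_A\,\Tr\big[(\alpha-\beta)u^\dagger Au\big]<(1-\theta)\Tr\alpha-\eta\Tr\beta .
\]
Taking $A=0$ gives $\Tr\alpha>\eta\Tr\beta\ge0$, and taking $A=1$ gives $\Tr\beta>0$. Now put $\rho=\alpha/\Tr\alpha$, $\sigma=\beta/\Tr\beta$ and $\mu=\max(1,\Tr\beta/\Tr\alpha)$.
\end{proof}

\section{Review of the integral formula for relative entropy}\label{sec:review}

Araki's relative entropy $\cals(\rho|\sigma)\in[0,\infty]$ is defined for any two normal states of a von Neumann algebra $M$ \cite{Araki}. For states given by vectors $\Psi$ and $\Phi$, with $\Psi$ cyclic and separating, it is the quantity $\cals_{\Psi|\Phi}(M)=-\braket{\Psi|\log\Delta_{\Psi|\Phi}|\Psi}$ of \cite{KK}. It vanishes only when $\rho=\sigma$ on $M$. It is infinite unless the support of $\rho$ lies under that of $\sigma$.

\begin{defn}
For $\gamma\ge1$, the \emph{hockey-stick divergence} of two normal states of $M$ is
\[
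E_\gamma(\rho|\sigma)=\max\big\{\rho(a)-\gamma\sigma(a): a\in M,\ 0\le a\le1\big\}=(\rho-\gamma\sigma)_+(1).
\]
\end{defn}

It takes values in $[0,1]$, is nonincreasing in $\gamma$, and is attained at a projection. For code states we write $\Ec_\gamma$ for its value on $\Mc$, and $\Ep_\gamma=\max_A(\rho-\gamma\sigma)(u^\dagger Au)$ for its value on $\Mp$.

\begin{thm}[\cite{Frenkel,KSLC,CFLS}]\label{thm:frenkel}
For normal states $\rho,\sigma$ of any von Neumann algebra,
\begin{equation}\label{eq:frenkel}
\cals(\rho|\sigma)=\int_1^\infty E_\gamma(\rho|\sigma)\,\frac{d\gamma}{\gamma}+\int_1^\infty E_\gamma(\sigma|\rho)\,\frac{d\gamma}{\gamma^2}.
\end{equation}
\end{thm}

Frenkel proved this for matrices \cite{Frenkel}, and we use the form given in \cite{HT}. It was extended to hyperfinite algebras in \cite[Proposition C.1]{vLW}, and to general algebras in \cite[Theorem 6.5]{KSLC} and \cite{CFLS}. If the support condition fails, $E_\gamma(\rho|\sigma)$ is bounded away from zero and both sides are infinite.

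Two consequences are immediate. If $u^\dagger\Mp u\subset\Mc$, then $\Ep_\gamma\le\Ec_\gamma$, and so $\Sp\le\Sc$. If a pair is $\Lambda$-bounded, then $\Ec_\gamma(\rho|\sigma)=\Ep_\gamma(\rho|\sigma)=0$ for $\gamma\ge e^\Lambda$, and so both relative entropies are finite. We will also need the following estimate.

\begin{lem}\label{lem:integrate}
Let $b,c\ge0$. Suppose that $\Ec_\gamma-\Ep_\gamma\le b+c\sqrt\gamma$ for all $\gamma\ge1$ and all pairs of code states. Then every $\Lambda$-bounded pair satisfies
\[
\Sc-\Sp\le b(\Lambda+1)+2c\,e^{\Lambda/2}.
\]
The same holds with ``code'' and ``phys'' interchanged.
\end{lem}

\begin{proof}
By \eqref{eq:frenkel}, the difference is at most
\[
\int_1^{e^\Lambda}(b+c\sqrt\gamma)\frac{d\gamma}\gamma+\int_1^\infty(b+c\sqrt\gamma)\frac{d\gamma}{\gamma^2}
=b\Lambda+2c(e^{\Lambda/2}-1)+b+2c.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:rigid}}\label{sec:main}

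Lemmas \ref{lem:mixture} and \ref{lem:L} construct pairs of states with a large deficit. Lemma \ref{lem:upper} bounds the deficit of every pair. After combining them, we specialize to vector states.

\subsection{Pairs with a large deficit}

\begin{lem}\label{lem:mixture}
Let $p\in\Mc$ be a projection. Let $\rho=p\rho p$ and $\sigma=p^\perp\sigma p^\perp$ be code states that satisfy \eqref{eq:hard} with $\theta\ge0$ and $\mu\ge1$. Put $\omega_s=s\rho+(1-s)\sigma$. For $0<t<q\le1$,
\begin{align}
\Sc(\omega_q|\omega_t)&=q\log\frac qt+(1-q)\log\frac{1-q}{1-t},\label{eq:binary}\\
\Sc(\omega_q|\omega_t)-\Sp(\omega_q|\omega_t)&\ge\theta q\Big(\log\frac qt-\log\mu-1\Big).\label{eq:loss}
\end{align}
\end{lem}

\begin{proof}
For real $x$ and $y$, the functional $x\rho+y\sigma$ is at most $\max(x,0)+\max(y,0)$ on any effect in $\calb(\Hc)$. This value is attained at one of $0,p,p^\perp,1$, all of which lie in $\Mc$. Hence the bulk hockey-stick divergences of $\omega_q$ and $\omega_t$ are those of the distributions $(q,1-q)$ and $(t,1-t)$, which gives \eqref{eq:binary}. It also follows that $\Ep_\gamma\le\Ec_\gamma$ for this pair, in both orders and for all $\gamma$.

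For $1\le\gamma<q/t$ we can write
\[
\omega_q-\gamma\omega_t=(q-\gamma t)(\rho-g\sigma),\qquad g=1+\frac{\gamma-1}{q-\gamma t}\ge\gamma .
\]
If also $\gamma\ge\mu$, then \eqref{eq:hard} gives
\[
\Ec_\gamma(\omega_q|\omega_t)=q-\gamma t,\qquad \Ep_\gamma(\omega_q|\omega_t)\le(1-\theta)(q-\gamma t).
\]
Subtract the two versions of \eqref{eq:frenkel}. The integrands are nonnegative, so we may keep only this range of $\gamma$. When $\mu<q/t$, the difference is at least
\[
\theta\int_\mu^{q/t}(q-\gamma t)\frac{d\gamma}\gamma=\theta\Big(q\log\frac q{t\mu}-q+t\mu\Big),
\]
which implies \eqref{eq:loss}. When $\mu\ge q/t$, the right side of \eqref{eq:loss} is nonpositive and there is nothing more to prove.
\end{proof}

\begin{lem}\label{lem:L}
In the setting of Lemma \ref{lem:mixture}, let $L>0$. For each $0<q<1$ there is $t\in(0,q)$ such that
\[
\Sc(\omega_q|\omega_t)=L,\qquad \Sp(\omega_q|\omega_t)\le(1-\theta)L+q(1+\log\mu).
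\]
\end{lem}

\begin{proof}
As $t$ decreases from $q$ to $0$, the expression \eqref{eq:binary} runs continuously from $0$ to $\infty$, so it equals $L$ for some $t$. Its second term is negative, and hence $q\log(q/t)\ge L$. Insert this in \eqref{eq:loss} and use $\theta\le1$.
\end{proof}

\subsection{Bounds for all pairs}

\begin{lem}\label{lem:upper}
For all code states,
\begin{equation}\label{eq:affine}
\Sp\ge(1-\eps_0)\,\Sc-2\eps_0 .
\end{equation}
If $u^\dagger\Mp u\subset\Mc$, then every self-adjoint normal functional $Y$ on $\Mc$ satisfies
\begin{equation}\label{eq:jordan}
\max_A\,Y(u^\dagger Au)\ge(1-\eps_0)\,Y_+(1),
\end{equation}
where $A$ runs over the effects of $\Mp$, and $\Sp\ge(1-\eps_0)\Sc$ for all code states.
\end{lem}

\begin{proof}
Put $k=1-\eps_0$. We may assume $k>0$. Let $p\in\Mc$ be a projection, and let $A$ satisfy \eqref{eq:test} with $\eps=\eps_0$ and $\eta=0$. Then $A^{1/2}up^\perp=0$, so $u^\dagger Au=pu^\dagger Aup$ and
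\begin{equation}\label{eq:sandwich}
kp\le u^\dagger Au\le p .
\end{equation}
Therefore $\Ep_\gamma(\rho|\sigma)\ge k\rho(p)-\gamma\sigma(p)$ for every projection $p\in\Mc$. This gives two bounds, valid for all pairs:
\[
\Ep_\gamma\ge k\,\Ec_{\gamma/k},\qquad \Ep_\gamma\ge\Ec_\gamma-\eps_0 .
\]
Let $I_1$ and $I_2$ be the two integrals in \eqref{eq:frenkel} for the bulk. By the first bound, the first boundary integral is at least
\[
k\int_{1/k}^\infty\Ec_\gamma(\rho|\sigma)\frac{d\gamma}\gamma\ge kI_1-k\log\frac1k\ge kI_1-\eps_0 .
\]
By the second bound, the second boundary integral is at least $I_2-\eps_0\ge kI_2-\eps_0$. Adding the two proves \eqref{eq:affine}.

Now suppose that $u^\dagger\Mp u\subset\Mc$, and take $p$ to be the support of $Y_+$. Since $u^\dagger Au$ lies in $\Mc$, we may apply $Y_+$ and $Y_-$ to \eqref{eq:sandwich} separately. We find $Y_-(u^\dagger Au)=0$ and $Y_+(u^\dagger Au)\ge kY_+(1)$, which is \eqref{eq:jordan}. For $Y=\rho-\gamma\sigma$ it reads $\Ep_\gamma\ge k\Ec_\gamma$, and \eqref{eq:frenkel} gives $\Sp\ge k\Sc$.
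\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in \eqref{eq:main} follows from \eqref{eq:affine}. Taking $\rho=\sigma$ shows that $D(L)\ge0$, which settles the lower bound if $\eps_0=0$. Otherwise let $0\le\theta<\eps_0$. Apply Lemma \ref{lem:hard} with $\eta=0$, and then Lemma \ref{lem:L}. Since $\mu$ does not depend on $q$, letting $q\to0$ gives $D(L)\ge\theta L$. Letting $\theta\to\eps_0$ completes part 1.

Assume now that $u^\dagger\Mp u\subset\Mc$. Lemma \ref{lem:upper} gives $D(L)\le\eps_0L$, so $D(L)=\eps_0L$. The same lemma shows that (a) implies (b). Statement (b) gives $D(L)\le(1-\kappa)L$, which is (a).

If (c) holds, an effect with $u^\dagger Au=\kappa p$ satisfies \eqref{eq:test} with $\eps=1-\kappa$ and $\eta=0$, so (a) holds. Finally, assume (a) and let $a\in\Mc$ be an effect. The operators $u^\dagger Au$, with $A$ an effect, form a weak$^*$ compact convex subset of $\Mc$. If $\kappa a$ lay outside it, there would be a self-adjoint normal functional $Y$ with
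\[
\max_AY(u^\dagger Au)<Y(\kappa a)\le\kappa\,Y_+(1).
\]
This contradicts \eqref{eq:jordan}, so (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
By Lemma \ref{lem:operators}, statement 1 is equivalent to $\eps_0=0$. This implies statement 2 by \eqref{eq:affine}. Statement 2 implies statement 3, and statement 3 implies $\eps_0=0$ by \eqref{eq:main}. If the complement also satisfies statement 1, then Lemma \ref{lem:duality} gives $u^\dagger\Mp u\subset\Mc$. Hence $\Sp\le\Sc$, and equality holds. The same argument applies with the two sides exchanged.
\end{proof}

\subsection{Vector states}

\begin{cor}\label{cor:vector}
Suppose that $\Mc$ has a cyclic and separating vector, and let $0\le\kappa\le1$. The following are equivalent.
\begin{enumerate}
\item The complementary code has exact bulk reconstruction, and $\eps(0)\le1-\kappa$.
\item For all unit vectors $\Psi,\Phi$ that are cyclic and separating for $\Mc$,
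\[
\kappa\,\Sc(\Psi|\Phi)\le\Sp(\Psi|\Phi)\le\Sc(\Psi|\Phi).
\]
\end{enumerate}
\end{cor}

At $\kappa=1$, this corollary and Theorem \ref{thm:rigid} give the theorem of \cite{KK}. Equality is needed on only one side, and nothing is assumed about the vectors $u\Psi$.

\begin{proof}
Statement 1 implies statement 2 by Lemma \ref{lem:duality} and Theorem \ref{thm:main}.

For the converse we begin as in \cite[Section 5]{KK}. Let $\Phi$ be cyclic and separating, and let $U'\in\Mc'$ be unitary. Then $\Sc(U'\Phi|\Phi)=0$, so $\Sp(U'\Phi|\Phi)=0$. Thus for each $A\in\Mp$, the operator $U'^\dagger u^\dagger AuU'-u^\dagger Au$ has zero expectation value in $\Phi$. Cyclic and separating vectors are dense as soon as one exists \cite{DM}, so this operator vanishes. Hence $u^\dagger\Mp u\subset\Mc$, and Lemma \ref{lem:duality} gives reconstruction for the complement.

Both relative entropies now depend only on the restrictions of the states to $\Mc$. Let $0\le\theta<\eps(0)$, take $p,\rho,\sigma,\mu$ from Lemma \ref{lem:hard}, and let $\Omega$ be separating for $\Mc$. Mix into $\rho$ a small amount of the vector state of $p\Omega$, and into $\sigma$ a small amount of that of $p^\perp\Omega$. The strict inequality \eqref{eq:hard} is preserved, and $\omega_s$ becomes faithful on $\Mc$ for $0<s<1$. Since $\Mc$ is in standard form, each faithful normal state is represented by a cyclic and separating vector \cite{Takesaki}. Statement 2 therefore applies to the pairs in Lemma \ref{lem:L}, and $q\to0$ gives $\kappa\le1-\theta$.
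\end{proof}

\section{Proof of Theorem \ref{thm:approx}}\label{sec:approx}

We compare the bulk and boundary hockey-stick divergences, first using reconstruction of $\Mc$ and then using reconstruction of its commutant. Both steps use the elementary implication
\begin{equation}\label{eq:square}
0\le x\le1,\quad y,\delta\ge0,\quad x\le y+\delta\qquad\Longrightarrow\qquad x^2\le y^2+2\delta .
\end{equation}

\begin{lem}\label{lem:lower}
For all code states and all $\gamma\ge1$,
\[
\Ec_\gamma-\Ep_\gamma\le\eps(\eta)+5\sqrt{\gamma\eta}.
\]
\end{lem}

\begin{proof}
We may assume $\gamma\eta\le1$. Let $p\in\Mc$ be a projection that attains $\Ec_\gamma(\rho|\sigma)$. Then $\gamma\sigma(p)\le\rho(p)\le1$. Let $A$ satisfy \eqref{eq:test} with $\eps=\eps(\eta)$.

The number $\rho(u^\dagger Au)^{1/2}$ is the Hilbert--Schmidt norm of $A^{1/2}u\rho^{1/2}$. Insert $p+p^\perp$ after $u$, and do the same for $\sigma$. The triangle inequality and \eqref{eq:test} give
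\[
\sqrt{(1-\eps)\rho(p)}\le\rho(u^\dagger Au)^{1/2}+\sqrt\eta,\qquad
\sigma(u^\dagger Au)^{1/2}\le\sqrt{\sigma(p)}+\sqrt\eta .
\]
Using \eqref{eq:square} for the first inequality and $\gamma\sigma(p)\le1$ for the second, we obtain
\[
\rho(u^\dagger Au)\ge\rho(p)-\eps-2\sqrt\eta,\qquad
\gamma\,\sigma(u^\dagger Au)\le\gamma\sigma(p)+2\sqrt{\gamma\eta}+\gamma\eta .
\]
Subtract, and note that $\sqrt\eta$ and $\gamma\eta$ are both at most $\sqrt{\gamma\eta}$.
\end{proof}

\begin{lem}\label{lem:excess}
Let $\eps'$ be the miss probability, at false alarm level $\eta$, of the second code in \eqref{eq:ref}. Then the original code satisfies, for all code states and all $\gamma\ge1$,
\[
\Ep_\gamma-\Ec_\gamma\le6\sqrt{\eps'}+7\sqrt{\gamma\eta}.
\]
\end{lem}

\begin{proof}
Let $\rho-\gamma\sigma=Y_+-Y_-$ be the Jordan decomposition on $\Mc$. Choose $\Psi,\Phi\in\Hc\otimes R$ that purify $\rho,\sigma$, and choose $\Xi_\pm\in\Hc\otimes R$ that represent $Y_\pm$. Then $\|\Xi_+\|^2=\Ec_\gamma(\rho|\sigma)\le1$. Identify $R$ with $R^{\oplus4}$ and put
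\[
v=(\sqrt\gamma\,\Phi,\ \Xi_+,\ 0,\ 0),\qquad w=(0,\ 0,\ \Psi,\ \Xi_-).
\]
We omit identity operators on the reference from the notation.

The vectors $v$ and $w$ induce the same functional $\gamma\sigma+Y_+=\rho+Y_-$ on $\Mc$. Hence the map $av\mapsto aw$, for $a\in\Mc$, extends to a partial isometry $W\in\Mc'\otimes\calb(R)$ with initial space $\overline{\Mc v}$ and final space $\overline{\Mc w}$. These two spaces are orthogonal. It follows that
\[
U=W+W^\dagger+1-W^\dagger W-WW^\dagger
\]
is a self-adjoint unitary with $Uv=w$. Let $e_3$ be the projection onto the third component, and define two projections in $\Mc'\otimes\calb(R)$ by
\[
f=Ue_3U,\qquad h=\tfrac12(1+U).
\]
Then $Ufv=e_3w=(0,0,\Psi,0)$. In particular $\|fv\|=1$, although $\|v\|$ may be as large as $\sqrt{\gamma+1}$.

Let $P_f,P_h\in\Mp'\otimes\calb(R)$ be tests for $f$ and $h$ with parameters $(\eps',\eta)$. The operator $X=(2P_h-1)P_f$ is a contraction that commutes with $\Mp$. We have
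\[
Xuv-ue_3w=(2P_h-1)(P_fu-uf)v+2(P_hu-uh)fv .
\]
Applying \eqref{eq:vector} to each term gives
\[
\|Xuv-ue_3w\|\le\sqrt{\eps'}+\sqrt{\eta(\gamma+1)}+2\big(\sqrt{\eps'}+\sqrt\eta\big)
\le3\sqrt{\eps'}+\tfrac72\sqrt{\gamma\eta}=:\delta .
\]
Now let $A\in\Mp$ be any effect. Since $A^{1/2}$ commutes with $X$,
\[
\rho(u^\dagger Au)^{1/2}=\|A^{1/2}ue_3w\|\le\|A^{1/2}Xuv\|+\delta\le\|A^{1/2}uv\|+\delta .
\]
Moreover, $\|A^{1/2}uv\|^2\le\gamma\,\sigma(u^\dagger Au)+\|\Xi_+\|^2$. By \eqref{eq:square},
\[
(\rho-\gamma\sigma)(u^\dagger Au)\le\Ec_\gamma(\rho|\sigma)+2\delta .
\]
Maximizing over $A$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
The upper bound in \eqref{eq:one} follows from Lemmas \ref{lem:lower} and \ref{lem:integrate}. The lower bound is trivial if $\eps(\eta)=0$. Otherwise let $0\le\theta<\eps(\eta)$. Lemma \ref{lem:hard} provides $\rho$, $\sigma$ and $\mu\le1/\eta$. Take $q=1$ and $t=e^{-\Lambda}$ in Lemma \ref{lem:mixture}. The pair $(\omega_1,\omega_t)$ is $\Lambda$-bounded, so
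\[
\Gamma(\Lambda)\ge\theta\Big(\Lambda-\log\frac1\eta-1\Big).
\]
Letting $\theta\to\eps(\eta)$ proves \eqref{eq:one}.

Next apply \eqref{eq:one} to both codes in \eqref{eq:ref}. This gives the lower bound in \eqref{eq:two}. Since $\hat\eps\le\sqrt{\hat\eps}$, it also gives the required upper bound on $\Sc-\Sp$.

It remains to bound $\Sp-\Sc$. Apply Lemma \ref{lem:excess} to the first code in \eqref{eq:ref}. Its complement, with a further reference attached, has the algebras $\Mc'\otimes1\otimes\calb(R)$ and $\Mp'\otimes1\otimes\calb(R)$. The middle factor plays no role in \eqref{eq:test}, so the relevant miss probability is at most $\hat\eps(\eta)$. Lemma \ref{lem:integrate}, with $b=6\sqrt{\hat\eps(\eta)}$ and $c=7\sqrt\eta$, gives the upper bound in \eqref{eq:two}. The second code in \eqref{eq:ref} is treated in the same way.
\end{proof}

\section{Discussion}\label{sec:discussion}

We first compare the theorems with the usual formulation of the approximate JLMS relation and derive their large $N$ form. We then show that mixed states are needed for rigidity, and finally specialize to finite-dimensional channels.

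\subsection{Uniform errors and the Reeh--Schlieder theorem}

The hypothesis stated in \cite{Cotler} is that $|\Sc-\Sp|\le\epsilon$ for all pairs of code states. By Theorem \ref{thm:rigid} it implies exact reconstruction, whatever the value of $\epsilon$. The condition of \cite{GK} has the same form, on the complementary side, whenever the wedge is independent of the state. This does not invalidate the arguments of those papers, which use the hypothesis only for special pairs. It does mean that the hypothesis as stated cannot describe an inexact code with a fixed wedge. Restricting it to pairs that are close in norm does not help, because the pairs in Lemma \ref{lem:L} satisfy $\|\omega_q-\omega_t\|_1\le2q$ with $q$ arbitrarily small.

The failure is greatest in the situation that is natural in field theory. Suppose that a nonzero projection $p\in\Mc$ annihilates a unit vector $\Phi$ for which $u\Phi$ is separating for $\Mp$. A test for $p$ without false alarms annihilates $u\Phi$, so it is zero, and $\eps(0)=1$. Lemmas \ref{lem:hard} and \ref{lem:L} then give, for every $L>0$, pairs with $\Sc=L$ and with $\Sp$ arbitrarily small.

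By the Reeh--Schlieder theorem \cite{Witten}, this applies whenever $\Mc\ne\mathbb C1$, the code subspace consists of vectors of bounded energy, and $\Mp$ belongs to a region with nonempty spacelike complement. Kelly used the same theorem to argue that reconstruction cannot be exact \cite{Kelly}. Here it also excludes every bound $\Sp\ge\kappa\Sc-C$ with $\kappa>0$.

\subsection{The range of validity at large $N$}

Consider a sequence of codes indexed by $N$, which one may think of as $1/G_N$. The Hilbert spaces and algebras may depend on $N$ in any way.

\begin{cor}\label{cor:largeN}
For $0<\lambda_*\le\infty$ the following are equivalent.
\begin{enumerate}
\item $\hat\eps_N(e^{-\lambda N})\to0$ for every $0<\lambda<\lambda_*$.
\item $\hat\Gamma_N(\lambda N)/N\to0$ for every $0<\lambda<\lambda_*$.
\end{enumerate}
They remain equivalent if convergence to zero is replaced in both by decay faster than every power of $N$, or in both by exponential decay. The same holds for $\eps_N$ and $\Gamma_N$.
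\end{cor}

\begin{proof}
Given $\lambda<\lambda_*$, choose $\lambda<\lambda_1<\lambda_*$. By \eqref{eq:two},
\begin{align*}
\hat\eps_N(e^{-\lambda N})\big((\lambda_1-\lambda)N-1\big)&\le\hat\Gamma_N(\lambda_1N),\\
\hat\Gamma_N(\lambda N)&\le6\sqrt{\hat\eps_N(e^{-\lambda_1N})}\,(\lambda N+1)+14e^{-(\lambda_1-\lambda)N/2}.
\end{align*}
These inequalities give all three equivalences. For $\eps_N$ and $\Gamma_N$, use \eqref{eq:one} instead.
\end{proof}

For a simple example, encode a bulk bit $i\in\{0,1\}$ in $N$ copies of a full-rank density matrix $\tau_i$, with $\tau_0\ne\tau_1$. Give the complementary region the purifying systems and a copy of $i$. Then $\eps_N(0)=1$ for all $N$. Put
\[
\lambda_*=\min\{\cals(\tau_0|\tau_1),\ \cals(\tau_1|\tau_0)\}.
\]
By the quantum Stein lemma and its strong converse \cite{HP,ON}, $\eps_N(e^{-\lambda N})$ tends to $0$ for $\lambda<\lambda_*$ and to $1$ for $\lambda>\lambda_*$. Inequality \eqref{eq:one} then shows that $\Gamma_N(\lambda N)=o(N)$ below the threshold, while $\Gamma_N(\lambda N)\ge(\lambda-\lambda_*)N-o(N)$ above it.

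\subsection{Mixed states are needed for rigidity}\label{sec:pure}

We construct codes that satisfy the standing assumptions of \cite{KK} and obey the JLMS formula for vector states, on both sides, with arbitrarily small uniform error. None of them has exact reconstruction.

Let $\Mc=\Mc'$ be the diagonal algebra on $\mathbb C^2$. Let $\Hp$ be the space of $6\times6$ matrices with the Hilbert--Schmidt inner product, and let $\Mp$ act by left multiplication. Writing $e_{ij}$ for the $3\times3$ matrix units, put
\[
Z=\operatorname{diag}\Big(\tfrac1{\sqrt3},\tfrac13,\tfrac1{\sqrt3}\Big),\qquad T=\tfrac13(e_{12}+e_{23}),\qquad
u\ket0=Z\oplus T,\qquad u\ket1=T\oplus Z .
\]
Then $u$ is an isometry. A unit vector $\Phi=(x,y)$ is cyclic and separating exactly when $xy\ne0$. In that case $u\Phi$ is invertible, and hence cyclic and separating.

The first block of $u\Phi$ is $K=xZ+yT$, with $\det K=x^3/9$. As $x\to0$ we have $KK^\dagger=\operatorname{diag}(\frac19,\frac19,0)+O(|x|)$. So two eigenvalues stay near $\frac19$, and the third is comparable to $|x|^6$, with spectral projection $e_{33}+O(|x|)$. Away from $x=0$ the matrix $\log KK^\dagger$ is bounded. Hence, uniformly for $x\ne0$,
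\[
\log KK^\dagger=3\log|x|^2\;e_{33}+O(1).
\]
For a unit vector $\Psi=(\alpha,\beta)$, the $(3,3)$ entry in the first block of $(u\Psi)(u\Psi)^\dagger$ is $|\alpha|^2/3$. The second block is the same with $(x,\alpha)$ and $(y,\beta)$ exchanged. Since von Neumann entropies are bounded in finite dimensions,
\[
\Sp(\Psi|\Phi)=-|\alpha|^2\log|x|^2-|\beta|^2\log|y|^2+O(1)=\Sc(\Psi|\Phi)+O(1).
\]
The same calculation with $K^\dagger K$ and $e_{11}$ handles the commutant. If $xy=0$, the bulk and boundary relative entropies are both infinite unless $\Psi$ is proportional to $\Phi$, when both vanish. The error is therefore bounded by a constant $C$ for all vector states.

Finally, for $0<\delta<1$ define $u_\delta\Phi=\sqrt{1-\delta}\operatorname{diag}(x,y)\oplus\sqrt\delta\,u\Phi$, a block-diagonal $8\times8$ matrix. The boundary relative entropy becomes $(1-\delta)\Sc+\delta\Sp$, so the error is at most $C\delta$. The largest effect that annihilates $u_\delta\ket1$ detects $u_\delta\ket0$ with probability $1-\delta+\delta/3$. Thus $\eps(0)=2\delta/3>0$. By Theorem \ref{thm:main}, the deficit is unbounded on mixed states.

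\subsection{Finite-dimensional channels}\label{sec:finite}

Let $\caln$ be a quantum channel between matrix algebras, with input dimension at least two. Take $\Mc$ to be the full input algebra, $u$ a Stinespring isometry and $\Mp$ the output algebra. The tests for $p$ without false alarms are the effects that lie below the projection onto the kernel of $\caln(1-p)$. This kernel can only shrink when $p$ shrinks, so the worst case is a projection of rank one. Let $\Pi_\psi$ be the projection onto the kernel of $\caln(1-\ket\psi\!\bra\psi)$. Theorem \ref{thm:main}(2) becomes
\begin{equation}\label{eq:expansion}
\inf_{0<\cals(\rho|\sigma)<\infty}\frac{\cals(\caln(\rho)|\caln(\sigma))}{\cals(\rho|\sigma)}
=\inf_{\|\psi\|=1}\Tr\big[\Pi_\psi\,\caln(\ket\psi\!\bra\psi)\big].
\end{equation}
The left side is the expansion coefficient of \cite{BGSW}. That paper determines it when the output dimension is at most the input dimension, and notes that it is positive for erasure channels. Formula \eqref{eq:expansion} evaluates it for every channel.

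Our tests are chosen one projection at a time, just as the reconstructions in \cite{KK} are chosen one operator at a time. This is essential for an exact formula. Encode a bit as $u\ket i=\ket{\tau_i}\otimes\ket i$, where the pure states $\tau_0,\tau_1$ belong to the boundary region and have overlap $0<|c|<1$. Then $1-\eps_0=1-|c|^2$. A single measurement that identifies both values without error succeeds, for equal priors, with probability at most $1-|c|$ \cite{Peres}. So the optimal constant in Theorem \ref{thm:main}(2) can exceed the success probability of every heralded error-free decoder.

\subsection{Outlook}

For a fixed entanglement wedge, the results above identify what the JLMS formula measures. Its linear deficit is the miss probability of reconstruction without false alarms, and its range of validity is the exponent of the false alarm probability. A gravitational computation of either quantity would determine the corresponding property of reconstruction.

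We do not know whether the square root of $\hat\eps$ in \eqref{eq:two} is needed, or whether the reference system can be removed from that inequality. We have also not treated wedges that depend on the state \cite{GK}, or encodings that are only asymptotically isometric \cite{FL}.

\end{document}
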